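\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[Embedding problems and proper base change]{Embedding problems for open subgroups of the fundamental group via proper base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar gave a sufficient condition for an embedding problem for the fundamental group of the affine line in characteristic $p$ to become solvable on a subgroup of index $p$. He deduced it from a criterion, valid for every affine curve, in terms of degenerations of covers. We give short proofs of both results by twisting a weak solution.
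\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $C$ be a smooth connected affine curve over $k$. The finite quotients of $\pi_1(C)$ were determined by Raynaud \cite{Ray} and Harbater \cite{Ha94}. A finer question is which finite embedding problems for $\pi_1(C)$ have a proper solution (the terminology is recalled at the end of this section). By work of Pop \cite{Pop} and Harbater \cite{Ha03}, all those with quasi-$p$ kernel do. For other kernels there may be no proper solution, and one then looks for one on an open subgroup.

\begin{df}
An embedding problem $\cE=(\alpha:\pi_1(C)\to G,\ \phi:\Gamma\to G)$ \emph{restricts} to an open subgroup $\Pi$ if $\alpha|_\Pi$ is surjective. The subgroup is \emph{effective} for $\cE$ if, in addition, $(\alpha|_\Pi,\phi)$ has a proper solution.
\end{df}

Harbater and Stevenson \cite{HS} proved that effective subgroups always exist, and Bary-Soroker and Kumar \cite{BK} found some of index $p$. The main theorem of Kumar's paper \cite[Proposition 17]{Ku} decides the question for many given subgroups. It says that a $p$-cyclic \'etale cover $D\to\Aff^1$ of large enough genus gives an effective subgroup, provided the pullback of the $G$-cover to $D$ has the generic genus. It is derived from a criterion \cite[Theorem 14]{Ku} which solves $\cE$ when the $G$-cover degenerates to one that is trivial over sufficiently large components. Abelian kernels were later studied by Kumar and Mandal \cite{KM}, who apply a corollary of the main theorem. We know of no proof of either result other than the original one.

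In this paper both are proved in a simpler way: the main theorem is Theorem \ref{line} and the criterion is Theorem \ref{criterion}. The original argument constructs a family of covers in several parameters with a nodal fiber and patches over $k[[t]]$. It then descends the result to a variety, compactifies this variety, and returns to the given cover along a curve in it. Our proof of the main theorem needs none of these constructions. If $x:D\to\Aff^1$ is the covering map, we pull back a weak solution along
\[
D\times\Aff^1_t\longrightarrow\Aff^1,\qquad (d,t)\longmapsto t\,x(d).
\]
At $t=0$ the pullback is trivial, and there we twist it by an unramified cover of the completion of $D$. The twist is a torsor under a sheaf of groups extended by zero at infinity, so it lifts by proper base change. This gives a proper solution over $\overline{k(t)}$, and Grothendieck's specialization theorem carries it to $t=1$. The curve $D$ stays fixed throughout.

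The same two operations prove the criterion, with one further argument when $\cE$ does not split. The proof in the arXiv version of \cite{Ku} treats $G$ as a subgroup of $\Gamma$, so it does not address that case.

Several ingredients are taken from earlier work. Rescaling $x$ is the idea behind the degeneration $xy=t$ used in \cite{Ku}. The reduction to a kernel of order prime to $p$, and the transport of a prime-to-$p$ cover along a family, appear in \cite{HS} and \cite{Ku}. The comparison of genera in Proposition \ref{special} is that of \cite[Lemma 11]{Ku}, and twisting by torsors is standard \cite{Gi}. Like formal patching, proper base change rests ultimately on Grothendieck's existence theorem. Its advantage here is that it applies directly over a henselian base. No result of \cite{Ku} is used.

Section \ref{groups} collects the facts needed about groups. Section \ref{twisting} proves the twisting result and Section \ref{specialization} the specialization result. The criterion is proved in Section \ref{degenerations}. The main theorem is proved in Section \ref{affine}, which does not depend on Section \ref{degenerations}.

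\begin{notation}
For a finite group $H$, the subgroup generated by its $p$-subgroups is $p(H)$, and $H$ is \emph{quasi-$p$} if $H=p(H)$. We write $\pi_1'$ for the maximal prime-to-$p$ quotient of $\pi_1$. The genus of a smooth connected curve over an algebraically closed field is that of its smooth completion. Sheaves and torsors are taken in the \'etale topology.

A \emph{finite embedding problem} for a profinite group $\Pi$ is a pair of surjections $\cE=(\alpha:\Pi\to G,\ \phi:\Gamma\to G)$ with $\Gamma$ finite. Its kernel $\ker\phi$ is always denoted by $H$. A \emph{weak solution} is a homomorphism $\beta:\Pi\to\Gamma$ with $\phi\beta=\alpha$, and it is \emph{proper} if it is surjective. Suppose $\Pi=\pi_1(U)$ and $V\to U$ is the $G$-torsor defined by $\alpha$. Then a weak solution amounts to a pointed $\Gamma$-torsor $W\to U$ with $W/H=V$, and it is proper when $W$ is connected. A subset $A\subset H$ is a \emph{relative generating set} for $H$ in $\Gamma$ if $A\cup T$ generates $\Gamma$ whenever $H\cup T$ does.

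Given a smooth connected $k$-curve $S$, let $\Omega$ be an algebraic closure of $k(S)$. For a closed point $s\in S$, let $R_s$ be a valuation ring of $\Omega$ dominating $\cO_{S,s}$. It is a union of discrete valuation rings, and it is henselian with residue field $k$. We may replace $S$ by its normalization in a finite extension of $k(S)$, and $s$ by the center of $R_s$, without changing $\Omega$ or $R_s$. A connected smooth $R_s$-scheme $\cU$ is normal, and so are its \'etale covers. Hence
\begin{equation}\label{onto}
\pi_1(\cU_\Omega)\longrightarrow\pi_1(\cU)\quad\text{is surjective.}
\end{equation}
\end{notation}

\section{Group theory results and reductions}\label{groups}

\begin{rmk}\label{relgen}
A weak solution whose image contains a conjugate of a relative generating set is proper. Indeed, a conjugate of the image then contains the set itself, and generates $\Gamma$ together with $H$.
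\end{rmk}

Part (a) below is \cite[Proposition 1]{Se90} combined with \cite[I, \S5.9]{Se}. Part (b) is \cite[Theorem B]{Pop} or \cite[Corollary 4.6]{Ha03}.

\begin{thm}\label{known}
Let $U$ be a smooth connected affine curve over an algebraically closed field of characteristic $p$, and let $\cE$ be a finite embedding problem for $\pi_1(U)$.
\begin{enumerate}
\item[(a)] $\cE$ has a weak solution.
\item[(b)] If $H$ is quasi-$p$, then $\cE$ has a proper solution.
\end{enumerate}
\end{thm}

By (b), a proper solution with values in $\Gamma/p(H)$ lifts to one with values in $\Gamma$. So in the proofs of Theorems \ref{criterion} and \ref{line} we may assume that $|H|$ is prime to $p$.

We also use Grothendieck's presentation \cite[XIII, 2.12]{SGA1}. If $U$ is the complement of $n\ge0$ points in a smooth connected projective $k$-curve of genus $g$, then $\pi_1'(U)$ is the pro-prime-to-$p$ group with generators $a_l,b_l,e_j$ and the single relation
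\begin{equation}\label{pres}
[a_1,b_1]\cdots[a_g,b_g]\,e_1\cdots e_n=1,
\end{equation}
where $e_j$ generates an inertia group at the $j$-th point.

\begin{lm}[Jordan]\label{jordan}
If a finite group acts transitively on a set and each of its elements has a fixed point, then the set has one element.
\end{lm}

\begin{proof}
The average number of fixed points is $1$. So every element, including the identity, has exactly one.
\end{proof}

\section{Twisting results}\label{twisting}

In this section we show that a weak solution can be altered at will on the closed fiber of a family, as long as it is left unchanged near the points of bad behavior.

Let $R=R_s$, and let $\cX$ be a flat projective $R$-curve with reduced closed fiber $X'$. Let $E$ be a finite union of disjoint sections lying in the smooth locus of $\cX$. For $E=\emptyset$, which is all that the main theorem requires, the following statement is the proper base change theorem \cite[XII, 5.1(ii)]{SGA4}. In general it is the tame form of that theorem \cite[XIII, 2.4 and 1.8]{SGA1}.

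\begin{thm}\label{pbc}
Let $\cA$ be a constructible sheaf of groups of order prime to $p$ on $\cX\setminus E$. Assume that near $E$ it is locally constant and tamely ramified along $E$. Then every $\cA$-torsor on $X'\setminus E$ is the restriction of an $\cA$-torsor on $\cX\setminus E$.
\end{thm}

Let $F\subset\cX$ be a closed subset, disjoint from $E$, which meets $X'$ in a finite set $\Sigma$. Put
\[
\cU=\cX\setminus(E\cup F),\qquad Y=\cU\cap X'.
\]
For $\sigma\in\Sigma$, let $\cU_\sigma$ and $Y_\sigma$ be the inverse images of $\cU$ and $Y$ in the henselization $\spec\cO^h_{\cX,\sigma}$. Then $Y_\sigma$ is a finite disjoint union of spectra of fields, called the \emph{branches} at $\sigma$.

\begin{pro}\label{twist}
Assume $|H|$ is prime to $p$. Let $W$ be a $\Gamma$-torsor on $\cU$ such that $V=W/H$ extends to a $G$-torsor on $\cU\cup E$. Let $P$ be a $\Gamma$-torsor on $Y$ with $P/H=V|_Y$. For each $\sigma\in\Sigma$, let $f_\sigma:W|_{Y_\sigma}\to P|_{Y_\sigma}$ be an isomorphism of torsors over $V$. Then there is a $\Gamma$-torsor $W'$ on $\cU$ with
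\[
W'/H=V,\qquad W'|_Y=P,
\]
such that each $f_\sigma$ extends to an isomorphism $W|_{\cU_\sigma}\to W'|_{\cU_\sigma}$.
\end{pro}

\begin{proof}
Let $\cH$ be the sheaf of automorphisms of the torsor $W$ over $V$. It is locally isomorphic to $H$. It is tame along $E$, because $V$ is \'etale there and $|H|$ is prime to $p$. Let $j:\cU\to\cX\setminus E$ be the inclusion and put $\cA=j_!\cH$. This is the subsheaf of $j_*\cH$ of sections that are trivial near $F$, and its stalks on $F$ are trivial.

The isomorphisms $W|_Y\to P$ over $V$ form an $\cH$-torsor $Q$ on $Y$. The stalk of $j_*Q$ at $\sigma$ is $Q(Y_\sigma)$. The local sections of $j_*Q$ whose germ at each $\sigma$ is $f_\sigma$ therefore form an $\cA$-torsor on $X'\setminus E$. By Theorem \ref{pbc}, it is the restriction of an $\cA$-torsor $T$ on $\cX\setminus E$. Let $W'$ be the contracted product
\[
W'=T|_\cU\times^{\cH}W.
\]
Since $\cH$ acts trivially on $V$, we have $W'/H=V$. Evaluation identifies $W'|_Y=Q\times^\cH W|_Y$ with $P$. Finally, $T$ has a unique section $\tau$ over $\spec\cO^h_{\cX,\sigma}$, and $w\mapsto(\tau,w)$ is an isomorphism over $\cU_\sigma$ extending $f_\sigma$.
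\end{proof}

\section{Specialization result}\label{specialization}

We next pass from the generic fiber of a family to a given fiber. The tool is Grothendieck's specialization theorem \cite[XIII, 2.9 and 2.10]{SGA1}.

\begin{thm}\label{groth}
Let $\cV$ be the complement of finitely many disjoint sections in a smooth projective $R_s$-curve with geometrically connected fibers. Then $\pi_1'(\cV_\Omega)\to\pi_1'(\cV)$ and $\pi_1'(\cV_s)\to\pi_1'(\cV)$ are isomorphisms.
\end{thm}

Let $S$ be a smooth connected $k$-curve, $s\in S$ a closed point, and $\cX\to S$ a smooth projective family of connected curves. Let $B$ be a finite union of disjoint sections and put $\cU=\cX\setminus B$. Let $\cV\to\cU$ be a $G$-torsor with $\cV_s$ connected. Then $\cV$ is connected over $R_s$, so $\cV_\Omega$ is connected by \eqref{onto}. Thus $\phi:\Gamma\to G$ and $\cV$ define embedding problems over both $\cU_s$ and $\cU_\Omega$.

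\begin{pro}\label{special}
Assume that $|H|$ is prime to $p$ and that $\cV_s$ and $\cV_\Omega$ have the same genus. If the embedding problem over $\cU_\Omega$ has a proper solution, then so does the one over $\cU_s$.
\end{pro}

\begin{proof}
Let $\bar\cV$ be the normalization of $\cX$ in $\cV$. Replacing $S$ by a finite cover, and normalizing again, we may assume that the generic fiber of $\bar\cV$ is smooth and that its points at infinity are rational. Then $\bar\cV\setminus\cV$ is a union of sections.

Since $\bar\cV$ is a normal surface, $\bar\cV_s$ has no embedded points. It contains $\cV_s$ as a dense open subset, so it is integral. By flatness its arithmetic genus is the genus of $\cV_\Omega$, which by hypothesis is its geometric genus. Hence $\bar\cV_s$ is smooth, and after shrinking $S$ so is $\bar\cV\to S$.

We check that only one section at infinity passes through each point $v\in\bar\cV_s\setminus\cV_s$. The sections through $v$ all lie over the same component of $B$, so the stabilizer $I\subset G$ of $v$ permutes them transitively. Let $1\ne\gamma\in I$. The fixed locus of $\gamma$ is the inverse image of the diagonal of $\bar\cV\times_S\bar\cV$, so it is locally defined by one equation and contains a curve through $v$. As $G$ acts freely on $\cV$, this curve is one of the sections. Lemma \ref{jordan} now shows that there is only one. So Theorem \ref{groth} applies to $\cV_{R_s}$.

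Each of $\pi_1(\cU_\Omega)$, $\pi_1(\cU_{R_s})$ and $\pi_1(\cU_s)$ has a quotient which is an extension of $G$ by $\pi_1'(\cV_\Omega)$, $\pi_1'(\cV_{R_s})$ and $\pi_1'(\cV_s)$ respectively. Every weak solution factors through this quotient, since $|H|$ is prime to $p$. By Theorem \ref{groth} the three extensions are isomorphic over $G$, and the result follows.
\end{proof}

\section{Degenerations of covers and embedding problems}\label{degenerations}

Let $\cE$ be a finite embedding problem for $\pi_1(C)$. Let $X$ be the smooth completion of $C$, marked by the $r$ points of $X\setminus C$, and let $\Phi:V_X\to X$ be the $G$-cover given by $\alpha$. We recall the notion of degeneration from \cite{Ku}.

\begin{df}
Let $S$ be a smooth connected $k$-variety with closed points $s,s'$. Let $V_S\to X_S$ be a $G$-cover of flat projective $S$-curves, \'etale away from sections $p_1,\dots,p_r$ of $X_S$, whose fiber at $s$ is $\Phi$ with its marked points. Suppose that the fiber $V'\to X'$ at $s'$ is a cover of connected curves with $r$ distinct marked points $p_j(s')$, and that the components of $X'$ are smooth and cross transversally. A component $X_i$ of $X'$ is \emph{trivial} if $V'\times_{X'}X_i$ is a trivial $G$-torsor. If there is such a component, $V'\to X'$ is a \emph{degeneration} of $\Phi$.
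\end{df}

\begin{thm}\label{criterion}
Suppose $\Phi$ has a degeneration with trivial components $X_1,\dots,X_m$. Let $X_i^*$ be obtained from $X_i$ by removing the $r_i$ marked points on it that are smooth points of $X'$. Suppose there are homomorphisms $\theta_i:\pi_1(X_i^*)\to H/p(H)$ whose images together form a relative generating set for $H/p(H)$ in $\Gamma/p(H)$. Then $\cE$ has a proper solution.
\end{thm}

In \cite[Theorem 14]{Ku} the $\theta_i$ come from a homomorphism on $\prod_i\pi_1(X_i^*)$. We do not need their images to commute.

\begin{proof}
We may assume that $|H|$ is prime to $p$. Joining $s$ to $s'$ by an irreducible curve \cite[\S6]{Mu} and normalizing it, we may assume that $S$ is a curve. Put $R=R_{s'}$ and $\cX=X_S\times_S\spec R$. Let $E$ be the union of the sections through the points of the sets $X_i\setminus X_i^*$. Let $F$ be the union of the other sections and the singular points of $X'$. We use the notation of Section \ref{twisting}.

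The scheme $\cU$ is smooth over $R$, and $V_S$ induces a $G$-torsor $V$ on it. This torsor extends over $E$, because $V_S$ is flat over $S$ and $V'\to X'$ is \'etale over $E\cap X'$. Near $s$ the family $V_S$ is smooth, so $V_\Omega$ is connected and has the genus of $V_X$. By Proposition \ref{special} and \eqref{onto}, it suffices to solve properly the embedding problem $(\alpha:\Pi\to G,\phi)$ which $V$ defines for $\Pi=\pi_1(\cU)$.

Let $Y_i=Y\cap X_i$, with a base point $y_i$, and base $\Pi$ at $y_1$. We write the presentation \eqref{pres} of $\pi_1'(Y_i,y_i)$ as
\[
[a_1,b_1]\cdots[a_{g_i},b_{g_i}]\,c_1\cdots c_{r_i}\,d_1\cdots d_{n_i}=1,
\]
where the $c_j$ belong to the points of $E$ and the $d_j$ to the points of $\Sigma$. We call the $a_l$ and $b_l$ \emph{handles}.

\smallskip
\emph{Step 1. There are homomorphisms $\iota_i:\pi_1(Y_i,y_i)\to\ker\alpha$ with the following property, for every $\phi:\Gamma\to G$ with kernel $H$ of order prime to $p$. If $\beta$ is a weak solution and $\lambda_i:\pi_1'(Y_i,y_i)\to H$ agrees with $\beta\iota_i$ on the $d_j$ for each $i$, then some weak solution $\beta'$ satisfies $\beta'\iota_i=\lambda_i$ for all $i$.}

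Choose base points on the other components of $Y$ and on all branches. Join each branch to the base point of its component by a path in $Y$. On $Y_i$, choose this path so that it carries the inertia group onto the group generated by the corresponding $d_j$. The scheme $\cX$ is normal, having a smooth generic fiber and a reduced closed fiber. So each $\cU_\sigma$ is irreducible, and we join the branches at $\sigma$ by paths in $\cU_\sigma$. Since $X'$ is connected, a composite of the chosen paths leads from $y_1$ to $y_i$. It defines $\iota_i$.

Let $(W,w_1)$ be the pointed torsor of $\beta$, and transport $w_1$ to a point $w_i$ over $y_i$. Let $(P_i,w_i')$ be the pointed $\Gamma$-torsor on $Y_i$ defined by $\lambda_i$. The $G$-torsors $P_i/H$ and $V|_{Y_i}$ are trivial, and we identify them using $w_i'$ and $w_i$. Let $P$ be $P_i$ on $Y_i$ and $W$ on the other components of $Y$. Identify the fibers of $W$ and $P$ at $y_i$ by $w_i\mapsto w_i'$, and on the other components by the identity. Transport these identifications to the branches. As $\lambda_i(d_j)=\beta\iota_i(d_j)$, they commute with inertia, and so they define isomorphisms $f_\sigma$.

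Let $W'$ be given by Proposition \ref{twist}. The identifications of the fibers of $W$ and $W'$ commute with transport along every chosen path. For the paths in $Y$ this holds by construction, and for those in $\cU_\sigma$ it holds because $f_\sigma$ extends. So $w_1'$ is transported to $w_i'$, and $(W',w_1')$ defines the required $\beta'$.

\smallskip
\emph{Step 2. For $\phi$ as in Step 1, suppose some weak solution $\beta$ sends the handles to commuting elements. Then for any homomorphisms $\theta_i:\pi_1'(X_i^*)\to H$ there is a weak solution $\beta'$ such that $\beta'\iota_i$ agrees with $\theta_i$ on the handles and on $c_1,\dots,c_{r_i-1}$, for all $i$.}

Define $\lambda_i$ to be $\theta_i$ on these generators and $\beta\iota_i$ on the $d_j$. If $r_i\ge1$, the relation determines $\lambda_i(c_{r_i})$. If $r_i=0$, the relation holds because both $\theta_i$ and $\beta\iota_i$ kill $\prod_l[a_l,b_l]$, so that $\beta\iota_i$ also kills $d_1\cdots d_{n_i}$. Now apply Step 1.

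The generators named in Step 2 generate $\pi_1'(X_i^*)$. So, for the given $\theta_i$, the solution $\beta'$ is proper by Remark \ref{relgen}. It remains to find $\beta$. If $\phi$ has a section, its composite with $\alpha$ will do. In general we argue as follows.

\smallskip
\emph{Step 3. Some weak solution kills all the handles.}

Every finite embedding problem for $\Pi$ with kernel of order prime to $p$ has a weak solution. Indeed it has one over $\cU_\Omega$ by Theorem \ref{known}(a). This is a prime-to-$p$ Galois cover of the generic fiber of a smooth $R$-scheme, so it extends to an \'etale cover by Abhyankar's lemma and purity \cite[X, 3.6 and 3.1]{SGA1}.

Let $\Gamma_0\subset\Gamma$ be a minimal subgroup mapping onto $G$. Then $K=\Gamma_0\cap H$ lies in the Frattini subgroup of $\Gamma_0$, so it is nilpotent. Let $K=K_0\supset K_1\supset\cdots$ be its derived series. There is a weak solution $\Pi\to\Gamma_0$, and it sends the handles into $K_0$. Suppose one sends them into $K_n$. Their images commute modulo $K_{n+1}$. So Step 2, for the group $\Gamma_0/K_{n+1}$ and trivial $\theta_i$, gives a weak solution $\Pi\to\Gamma_0/K_{n+1}$ killing them. It is surjective by minimality, and it lifts to $\Gamma_0$ by the previous paragraph. The lift sends the handles into $K_{n+1}$. Since $K_n=1$ for large $n$, the proof is complete.
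\end{proof}

\section{The affine line}\label{affine}

We now prove the main theorem of \cite{Ku}. Let $\Pi_g$ denote the fundamental group of a closed orientable surface of genus $g$.

\begin{thm}\label{line}
Let $\cE$ be a finite embedding problem for $\pi_1(\Aff^1)$, and let $V\to\Aff^1$ be the $G$-cover given by $\alpha$. Suppose the image of some homomorphism $\theta:\Pi_g\to H/p(H)$ is a relative generating set for $H/p(H)$ in $\Gamma/p(H)$. Let $D\to\Aff^1$ be a $p$-cyclic \'etale cover of genus at least $g$. Suppose the curve $V\times_{\Aff^1}D$ is connected, and has the same genus as $V\times_{\Aff^1}D'$ for all but finitely many $p$-cyclic \'etale covers $D'\to\Aff^1$ with the genus of $D$. Then $\pi_1(D)$ is effective for $\cE$.
\end{thm}

Connectedness is implicit in \cite{Ku}, where the genus of this curve is used. It says exactly that $\cE$ restricts to $\pi_1(D)$.

\begin{proof}
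We may assume that $|H|$ is prime to $p$. Let $x:D\to\Aff^1$ be the covering map and $Z=D\cup\{\infty\}$ the smooth completion. By \eqref{pres} there is a homomorphism $\theta':\pi_1(Z)\to H$ with the same image as $\theta$. Put $S=\Aff^1_t$ and
\[
\mu:D\times S\to\Aff^1,\quad \mu(d,t)=t\,x(d),\qquad \cV=\mu^*V.
\]

\emph{The fiber $t=1$.} Write $D$ as $z^p-z=f(x)$ with $n=\deg f$ prime to $p$. For $c\in k^*$, the fiber $\cV_c$ is the pullback of $V$ to the cover $z^p-z=f(x/c)$, which has the genus of $D$. Comparing leading coefficients, the covers for $c$ and $c'$ can be isomorphic only if $(c/c')^n\in\FF_p^*$. So by hypothesis $\cV_c$ has the genus of $\cV_1$ for almost all $c$. It also has the genus of $\cV_\Omega$ for almost all $c$, since the smooth completion of $\cV_\Omega$ spreads out over a curve dominating $S$. Thus Proposition \ref{special} applies to $Z\times S$ at $s=1$, and it suffices to find a proper solution over $D_\Omega$.

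\emph{The fiber $t=0$.} Let $R=R_0$. In Section \ref{twisting} take $\cX=Z_R$, $E=\emptyset$ and $F=\{\infty\}_R$, so that $\cU=D_R$ and $Y=D$. Choose a weak solution of $\cE$ by Theorem \ref{known}(a), and let $W$ be its pullback to $D_R$ under $\mu$. Since $\mu$ is constant on $t=0$, we may identify $W|_Y$ with $D\times\Gamma$.

Let $P$ be the $\Gamma$-torsor on $Z$ defined by $\theta'$, so that $P/H=Z\times G$. It has a section over $\spec\cO^h_{Z,\infty}$ lying above $1\in G$, and this section gives an isomorphism $f_\infty$ between $W$ and $P$ over the branch at $\infty$. Proposition \ref{twist} yields a $\Gamma$-torsor $W'$ on $D_R$ with $W'/H=\cV_R$ and $W'|_Y=P|_D$.

As $\pi_1(D)\to\pi_1(Z)$ is surjective, the monodromy group of $W'$ contains a conjugate of the image of $\theta$. So $W'$ is connected by Remark \ref{relgen}, and $W'_\Omega$ is connected by \eqref{onto}. This is the required solution.
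\end{proof}

\begin{rmk}
The Artin--Schreier equation served only to compare genera. The same proof, with $F=(Z\setminus D)_R$, applies to any connected finite \'etale cover $x:D\to\Aff^1$ of genus at least $g$. It shows that $\pi_1(D)$ is effective whenever $\cV_1$ is connected and $\cV_c$ has the genus of $\cV_1$ for infinitely many $c\in k^*$.
\end{rmk}

\begin{thebibliography}{SGA4}

\bibitem[BK]{BK} L. Bary-Soroker and M. Kumar, \emph{Subgroup structure of fundamental groups in positive characteristic}, arXiv:1106.6004.

\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. 179, Springer, 1971.

\bibitem[Ha94]{Ha94} D. Harbater, \emph{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. 117 (1994), 1--25.

\bibitem[Ha03]{Ha03} D. Harbater, \emph{Abhyankar's conjecture and embedding problems}, J. Reine Angew. Math. 559 (2003), 1--24.

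\bibitem[HS]{HS} D. Harbater and K. Stevenson, \emph{Embedding problems and open subgroups}, arXiv:0912.1164.

\bibitem[Ku]{Ku} M. Kumar, \emph{Embedding problems for open subgroups of the fundamental group}, Ann. Inst. Fourier 67 (2017), 2623--2649. Statement numbers refer to arXiv:1409.1345 (September 2014).

\bibitem[KM]{KM} M. Kumar and P. Mandal, \emph{A criterion for solving embedding problems for the \'etale fundamental group of curves}, arXiv:2303.01187.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pop]{Pop} F. Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. 120 (1995), 555--578.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994), 425--462.

\bibitem[Se90]{Se90} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I 311 (1990), 341--346.

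\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie galoisienne}, Lecture Notes in Math. 5, Springer, 1973.

\bibitem[SGA1]{SGA1} A. Grothendieck, with two expos\'es by M. Raynaud, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\end{thebibliography}
\end{document}
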